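\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mac}{\mathrm{MAC}}

\title{A Factor-4 Barrier for Facility Location Mechanism Design,\\ With or Without Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-facility location mechanism design problem, $n$ strategic agents report their locations, and a mechanism opens $k$ facilities so as to minimize the total distance from the agents to the facilities. For $k=2$, the classic randomized mechanism of Lu et al.\ is a $4$-approximation. This ratio was recently beaten, first with mostly approximately correct (MAC) predictions and then without predictions. The best published lower bound for multiple facilities is about $1.207$.

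We show that the factor $4$ cannot be beaten as the number of facilities grows. On trees, every randomized strategyproof mechanism has approximation ratio at least $4-O(1/\sqrt{k})$. We also prove lower bounds of $2-4/k$ on the line and, asymptotically, $(1+3\sqrt2)/2\approx 2.62$ in high-dimensional Euclidean space. All three bounds hold even with predictions that are exact for all but an arbitrarily small constant fraction of the agents.

The proofs rest on a structural fact. On suitable instances, a strategyproof mechanism with ratio $o(\sqrt n)$ can make use only of the locations that agents report. This fact yields two further impossibility results. On trees, even perfect predictions cannot give a ratio below $2-2/(k-1)$ if the robustness is to be $o(\sqrt n)$. On the line, for $k\ge5$, a mechanism with bounded expected ratio must lose a factor $t$ with probability $\Omega(1/t)$ on some instances, for every $t$.
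\end{abstract}

\section{Introduction}
\label{sec:intro}

Mechanism design with predictions asks how much of the loss caused by incentives can be recovered from imperfect advice \cite{ABGOT22,XL22}. To answer this, one has to know how large the loss is. For the best-studied problem in mechanism design without money, very little is known about it.

That problem is utilitarian $k$-facility location \cite{PT13,CFLLW21}. There are $n$ agents at private locations in a metric space. A mechanism collects their reports and opens $k$ facilities, and each agent pays her distance to the nearest one. The mechanism should be strategyproof, and its expected total cost should be close to the optimum.

\paragraph{The factor 4.}
For one facility on a line or a tree, the median is strategyproof and optimal. For two facilities, the proportional mechanism of Lu, Sun, Wang and Zhu \cite{LSWZ10} has ratio $4$ in every metric space, and this remained the best bound for over a decade. Barak, Gupta and Talgam-Cohen \cite{BGT24} obtained $3.6+O(\delta)$ on the line from MAC predictions, in which a $\delta$-fraction of the predicted agent locations may be arbitrarily wrong. Ma and Peng \cite{MP26} then obtained $11/3$ without predictions, on a class of spaces that includes trees and Euclidean spaces. Lower bounds for randomized mechanisms are far behind: $1.045$ \cite{LWZ09}, recently raised to $1.207$ \cite{MP26}. Both are proved for two facilities, and we know of no bound that increases with $k$.

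\paragraph{The obstacle to lower bounds.}
A randomized mechanism may open facilities anywhere, including at points where nobody lives. The next instance shows why it would want to.

\begin{example}[An empty center]
\label{ex:star}
Consider a star with unit-length edges and equally many agents at each of its $N$ leaves. Suppose that one facility is available for these agents. At the center, it costs each agent $1$. At a leaf, it costs $2-2/N$ per agent on average.
\end{example}

When $k=1$, the median mechanism finds the center. Unoccupied points also help with incentives. A mechanism can deter an agent from exaggerating her distance by placing her facility beyond her, where her exaggeration would have put it. A lower bound has to account for all lotteries of this kind. This leaves the following question.

\begin{question}[Beating 4 with many facilities]
\label{qu:main}
Is there a constant $\rho<4$ such that, for every $k$, some strategyproof mechanism has approximation ratio $\rho$? Is there one if the mechanism receives MAC predictions?
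\end{question}

We show that the answer to both parts is no, already on trees.

\subsection{Our Model}

We allow every randomized mechanism that is strategyproof in expectation. We assume no anonymity, continuity, scale invariance or computational efficiency, and facilities may be opened at any point of the space.

We use the prediction model of \cite{BGT24} in the form most favorable to the mechanism. A prediction is $\mac(0,\delta)$ if it gives the exact location of at least a $(1-\delta)$-fraction of the agents. The mechanism knows $\delta$, and it needs a guarantee only when the prediction is $\mac(0,\delta)$. A lower bound in this model applies to $\mac(\varepsilon,\delta)$ predictions for every $\varepsilon$, and to mechanisms without predictions.

\subsection{Our Results}

The first three results hold for every $\delta>0$, as the number of agents tends to infinity.

\begin{enumerate}
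\item Our main result is for \emph{$k$-facility location on trees}. Every strategyproof mechanism has approximation ratio at least
\[
4-\frac{20}{\sqrt{k-4}}
\]
(Theorem~\ref{thm:tree}). In particular, this bound applies to mechanisms for general metric spaces. On trees the optimal ratio is $1$ for $k=1$ and at most $11/3$ for $k=2$ \cite{MP26}. So locating many facilities is provably harder than locating two.

\item For \emph{$k$-facility location on a line}, the ratio is at least $2M/(M+1)\ge 2-4/k$, where $M=\lfloor (k-1)/2\rfloor$ (Theorem~\ref{thm:line}). This is $4/3$ for five facilities and $3/2$ for seven.

\item For \emph{$k$-facility location in $\R^d$} with $k\ge 2d+1$, the ratio is at least $(1+3\sqrt2)/2-O(1/\sqrt d)$ (Theorem~\ref{thm:euclid}).

\item \emph{Perfect predictions} do not remove the loss. On trees, a mechanism with robustness $o(\sqrt n)$ has consistency at least $2-2/(k-1)$, whatever form its advice takes (Theorem~\ref{thm:consistency}).

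\item \emph{Heavy tails} are unavoidable. On the line with $k\ge5$, consider a mechanism with constant expected ratio $\rho$. For every $t\ge1$ there are instances on which it pays at least $t\cdot\OPT$ with probability at least $1/(8\rho t)-o(1)$ (Theorem~\ref{thm:tail}).
\end{enumerate}

We do not prove matching upper bounds. Our results leave open whether the optimal ratio stays bounded as $k$ grows.

\subsection{Our Techniques}

\paragraph{Empty balls.}
Take $k$ heavily populated locations, and add a few isolated agents very far away. We call these agents \emph{scouts}. Each scout uses up a facility, so the mechanism must economize on the populated locations. Now imagine that all the scouts really live at some nearby point $x$. Had they said so, the mechanism would have spent its $k$ facilities on the $k$ populated locations. They must not gain by lying, so their expected cost at $x$ is at least the distance from $x$ to those locations.

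The mechanism cannot tell where the scouts came from, so this holds for \emph{every} $x$. If one of the locations nearest to $x$ is so heavy that it is almost always served, the bound on the expectation forces an entire ball around $x$ to be empty of facilities (Lemma~\ref{lem:ball}). We cover the relevant region by such balls. The mechanism is then left with only one decision: which of the reported locations to serve (Lemma~\ref{lem:round}).

\paragraph{Forced service.}
Once facilities sit at reported locations, a group of agents can gain by exaggerating its distance unless its probability of being served grows slowly with that distance. A distant group must be served with probability close to $1$. So a nearby group must also be served fairly often, although this wastes a facility (Lemma~\ref{lem:move}).

\paragraph{Putting it together: $4=2+2$.}
Our hard instance is a star with many groups close to its center and many groups far from it. The optimum opens the center and serves every far group. A strategyproof mechanism cannot open the center, so the close groups pay about $2\cdot\OPT$, as in Example~\ref{ex:star}. It is also forced to serve some close groups. The far groups that lose these facilities pay about $2\cdot\OPT$ more.

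\subsection{Related Work}

\paragraph{Facility location with predictions.}
Agrawal et al.\ \cite{ABGOT22} and Xu and Lu \cite{XL22} began the study of consistency and robustness for facility location mechanisms. Barak, Gupta and Talgam-Cohen \cite{BGT24} introduced MAC predictions. Besides their two-facility result, they obtain ratio $1+O(\delta)$ for one facility, and a ratio that tends to $1$ with $\delta$ for balanced $k$-facility location. Our instances are very unbalanced. They show that without balance the ratio does not tend to $1$ with $\delta$.

\paragraph{Multiple facilities without predictions.}
The problem was introduced by Procaccia and Tennenholtz \cite{PT13}. For three facilities on the line, Aziz, Mackenzie and Suzuki \cite{AMS26} give ratio $8$ and Jia \cite{Jia26} gives ratio $6$. Jia also obtains $3.519$ for two facilities on the line. For general $k$ on the line, the Equal Cost mechanism of Fotakis and Tzamos \cite{FT16} has ratio at most $n$. It opens facilities at unreported points, which agrees with our results because they concern ratios $o(\sqrt n)$. Deterministic anonymous mechanisms have unbounded ratio for $k\ge3$ \cite{FT14}.

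\paragraph{Lower-bound techniques.}
Two earlier ideas are the starting point of our proofs. Lu, Wang and Zhou \cite{LWZ09} obtain $1.045$ by moving one agent outward. Ma and Peng \cite{MP26} obtain $(1+\sqrt2)/2$ by letting one agent from a populated location report a distant point and so use up a facility. Our scouts make the same deviation. The new step is to start them at \emph{unpopulated} points, which constrains where facilities can be. Without such a constraint, repeated outward moves would not force service at the rate we need. We also use the partial group strategyproofness of \cite{LSWZ10}. The tension between a star's center and its leaves is familiar from the online median problem of Mettu and Plaxton \cite{MP03}, where solutions for different $k$ are required to be nested.

\section{Preliminaries}
\label{sec:prelim}

Let $(V,\dist)$ be the line, the Euclidean space $\R^d$, or the \emph{spider} $T_k$. The spider is the tree formed by $k$ half-lines, called rays $0,\dots,k-1$, that meet at a center $o$. The \emph{radius} of a point of $T_k$ is its distance from $o$. In all three spaces, closed bounded sets are compact. We write $B(x,R)$ for the open ball of radius $R$ around $x$, and $t_+=\max\{t,0\}$.

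\subsection{Mechanisms}

For a profile $X=(x_1,\dots,x_n)\in V^n$ and a nonempty set $S$ of at most $k$ facilities, let $\cost(X,S)=\sum_i\dist(x_i,S)$. Let $\OPT(X)$ be its minimum over $S$. A mechanism maps each reported profile $X$ to a random such set $S(X)$. It is \emph{strategyproof} if
\[
\E\,\dist(x_i,S(X))\le \E\,\dist(x_i,S(y,X_{-i}))\qquad\text{for all $X$, $i$ and $y\in V$.}
\]

\begin{lem}[\cite{LSWZ10}]
\label{lem:group}
Suppose that $Y$ differs from $X$ only in the reports of agents who are at the point $x$ in $X$. Then a strategyproof mechanism satisfies $\E\,\dist(x,S(X))\le\E\,\dist(x,S(Y))$.
\end{lem}

\begin{proof}
Change the reports one at a time. Each change is a deviation by an agent whose true location is $x$, so it does not decrease the expected distance from $x$.
\end{proof}

\subsection{Predictions}

A mechanism with predictions also receives $X'\in V^n$, and it must be strategyproof for every fixed $X'$. Fix $\delta\in(0,1/2)$.

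\begin{definition}[MAC ratio]
The prediction $X'$ is $\mac(0,\delta)$ for $X$ if $x_i'=x_i$ for at least $(1-\delta)n$ agents. The \emph{MAC ratio} of a mechanism on $n$ agents is the least $\rho_n$ such that its expected cost is at most $\rho_n\OPT(X)$ whenever $X'$ is $\mac(0,\delta)$ for $X$.
\end{definition}

Each of our constructions has a distinguished point called the \emph{root}. A profile is \emph{concentrated} if at least $(1-\delta)n$ agents are at the root. We fix the prediction that places every agent at the root. This gives an ordinary strategyproof mechanism whose expected cost is at most $\rho_n\OPT(X)$ on every concentrated profile $X$.

\section{Where a Strategyproof Mechanism Can Open Facilities}
\label{sec:structure}

In this section we develop the tools for all of our lower bounds. We make the following standing assumption.
\begin{quote}
For each $n$ in an infinite set, we are given a strategyproof mechanism whose expected cost is at most $\rho_n\OPT$ on concentrated profiles, where $\rho_n=o(\sqrt n)$.
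\end{quote}
The notation $o(\cdot)$ and $O(\cdot)$ refers to $n\to\infty$ within this set. The parameters $k$ and $\delta$ are held fixed, as are all points except the scouts' positions.

\subsection{Configurations}

\begin{definition}[Configuration]
A \emph{configuration} consists of disjoint finite sets $A,G\subset V$ with $|A|+|G|=k$, a root in $A$, and an integer $s$ with $1\le s\le|G|$. The points of $A$ are \emph{anchors} and the points of $G$ are \emph{groups}. We write $L=A\cup G$.
\end{definition}

Let $W=\lfloor\sqrt{\delta n/(2k)}\rfloor$, so that $\rho_n/W=o(1)$. The \emph{profile} of the configuration has
\begin{itemize}
\item $W$ agents at each group, and $W^2$ agents at each anchor other than the root;
\item one \emph{scout} at each of the points $u_1,\dots,u_s$, where $u_j$ is at distance $2jW^2$ from the root along a fixed half-line that starts at the root;
\item all remaining agents at the root.
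\end{itemize}
On the spider, the root will lie on ray $0$ and the half-line runs outward along that ray. For large $n$, at most $2kW^2\le\delta n$ agents are away from the root. So the profile is concentrated, and the root has at least $W^2$ agents. When we compare configurations that differ only in the positions of their groups, every agent keeps her role.

Let $S$ denote the output on this profile. Let $\sigma$ be one third of the least distance between two points of $L$. A group $g$ is \emph{served} if $\dist(g,S)\le\sigma$, and $J\subseteq G$ is the random set of served groups.

\begin{lem}
\label{lem:anchors}
Every anchor $v$ satisfies $\E\,\dist(v,S)=o(1)$. With probability $1-o(1)$, every scout has a facility within distance $W^2/3$, and $|J|\le|G|-s$.
\end{lem}

\begin{proof}
Opening the anchors and the scouts' positions uses $|A|+s\le k$ facilities and costs $O(W)$. So the expected cost of the mechanism is $O(\rho_nW)$. Each anchor $v$ has at least $W^2$ agents, and hence $\E\,\dist(v,S)=O(\rho_n/W)=o(1)$. By Markov's inequality, $\Pr[\dist(u_j,S)>W^2/3]=O(\rho_n/W)=o(1)$.

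Thus, with probability $1-o(1)$, there is a facility within $\sigma$ of each anchor and within $W^2/3$ of each scout. For large $n$ these neighborhoods are disjoint from one another and from the $\sigma$-neighborhoods of the groups, which are also pairwise disjoint. Therefore $|J|\le k-|A|-s=|G|-s$.
\end{proof}

\subsection{Empty Balls}

\begin{definition}[Admissible ball]
An open ball $B(x,R)$ is \emph{admissible} for a configuration if it contains no point of $L$ and some anchor is at distance exactly $R$ from $x$.
\end{definition}

\begin{lem}[Empty-ball lemma]
\label{lem:ball}
If $B(x,R)$ is admissible, then $\E\,(R-\dist(x,S))_+=o(1)$. Consequently, for each fixed $\beta>0$, the ball $B(x,R-\beta)$ contains a facility with probability $o(1)$.
\end{lem}

\begin{proof}
Let $X^x$ be the profile in which all $s$ scouts are at $x$ and all other agents are unchanged. It is concentrated. Let $S^x$ be the output on $X^x$.

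Opening the $k$ points of $L$ shows that $\OPT(X^x)\le sR$. Each point $\ell\in L$ has at least $W$ agents, so
\[
\E\,\dist(\ell,S^x)\le \rho_n sR/W=o(1).
\]
Fix $\gamma\in(0,\sigma)$. With probability $1-o(1)$, each point of $L$ has a facility of $S^x$ within distance $\gamma$. These are $k$ distinct facilities, so there are no others. Since $\dist(x,L)=R$, in this event $\dist(x,S^x)\ge R-\gamma$. As $\gamma$ is arbitrary, $\E\,\dist(x,S^x)\ge R-o(1)$.

The profile of the configuration arises from $X^x$ by changing only reports of agents at $x$. Lemma~\ref{lem:group} gives
\begin{equation}
\label{eq:lower}
\E\,\dist(x,S)\ge R-o(1).
\end{equation}
Now let $v$ be an anchor with $\dist(x,v)=R$. Then $\dist(x,S)\le R+\dist(v,S)$, so Lemma~\ref{lem:anchors} gives
\begin{equation}
\label{eq:upper}
\E\,(\dist(x,S)-R)_+=o(1).
\end{equation}
The identity $(R-t)_+=(R-t)+(t-R)_+$, together with \eqref{eq:lower} and \eqref{eq:upper}, proves the first claim. The second is Markov's inequality.
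\end{proof}

\subsection{Shielded Points}

A facility matters to an agent only if it is closer to her than the anchors are. We will arrange for all such positions, other than the groups themselves, to be covered by admissible balls.

\begin{definition}[Shielded point]
A point $x$ is \emph{shielded} in a configuration if every $z\notin G$ with $\dist(x,z)<\dist(x,A)$ lies in an admissible ball.
\end{definition}

\begin{lem}
\label{lem:round}
Suppose that $x$ and all points of $G$ are shielded. Then
\[
\E\,\bigl|\dist(x,S)-\dist(x,A\cup J)\bigr|=o(1).
\]
\end{lem}

\begin{proof}
Fix $\gamma\in(0,\sigma)$. Let $K$ be the set of points $z$ such that $\dist(z,G)\ge\gamma$ and at least one of the following holds:
\[
\dist(x,z)\le\dist(x,A)-\gamma,\qquad\text{or}\qquad \dist(z,G)\le\sigma .
\]
The set $K$ is closed and bounded, so it is compact. Each $z\in K$ lies in an admissible ball. In the first case this is because $x$ is shielded. In the second case some group $g$ has $\dist(g,z)\le\sigma<\dist(g,A)$, and $g$ is shielded.

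Each $z\in K$ therefore lies in a ball $B(y,R-\beta)$ with $\beta>0$ and $B(y,R)$ admissible. Finitely many of these smaller balls cover $K$, and the cover does not depend on $n$. By Lemmas~\ref{lem:anchors} and~\ref{lem:ball}, the following event $\mathcal E$ has probability $1-o(1)$: the set $K$ contains no facility, and each anchor has a facility within distance $\gamma$.

Suppose that $\mathcal E$ holds. A facility within $\sigma$ of a group is not in $K$, so it is within $\gamma$ of that group. Hence every point of $A\cup J$ has a facility within $\gamma$, and
\[
\dist(x,S)\le\dist(x,A\cup J)+\gamma .
\]
Conversely, let $z$ be a facility nearest to $x$. Since $z\notin K$, either $\dist(x,z)>\dist(x,A)-\gamma$, or $z$ is within $\gamma$ of a group, which then belongs to $J$. In both cases $\dist(x,S)\ge\dist(x,A\cup J)-\gamma$.

Finally, let $v$ be the root. Both distances in the statement always lie between $0$ and $\dist(x,v)+\dist(v,S)$. So the complement of $\mathcal E$ contributes at most $\dist(x,v)\Pr[\neg\mathcal E]+\E\,\dist(v,S)=o(1)$. The expectation is thus at most $\gamma+o(1)$, and $\gamma$ is arbitrary.
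\end{proof}

\subsection{Moving a Group}

\begin{definition}[Track system]
A \emph{track system} consists of anchors $A$ with a root, a number $s$ of scouts, and $m=k-|A|$ isometric embeddings $g_1,\dots,g_m\colon[a,b]\to V$, where $1\le s\le m$. Each $r\in[a,b]^m$ defines a configuration with groups $g_1(r_1),\dots,g_m(r_m)$. We require two properties.
\begin{enumerate}
\item[(T1)] There is a continuous function $c\colon[a,b]\to(0,\infty)$ such that $\dist(g_i(t),A)=c(t)$ and $\dist(g_i(t),g_j(t'))\ge c(t)$ for all $t,t'$, all $i$ and all $j\ne i$.
\item[(T2)] Every point $g_i(t)$ is shielded in every configuration $r$.
\end{enumerate}
\end{definition}

For configuration $r$, let $S_r$ be the output, $\OPT(r)$ the optimal cost, and $q_i(r)$ the probability that group $i$ is served. By (T1), no other group is closer to $g_i(t)$ than the anchors are. So Lemma~\ref{lem:round} gives
\begin{equation}
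\label{eq:cost}
\E\,\dist(g_i(t),S_r)=q_i(r)\min\{|t-r_i|,c(t)\}+(1-q_i(r))\,c(t)+o(1).
\end{equation}
Taking $t=r_i$ and summing over the agents in the groups, we obtain
\begin{equation}
\label{eq:approx}
\sum_{i=1}^m(1-q_i(r))\,c(r_i)\le\rho_n\,\frac{\OPT(r)}{W}+o(1).
\end{equation}
Lemma~\ref{lem:anchors} gives the budget constraint
\begin{equation}
\label{eq:budget}
\sum_{i=1}^m q_i(r)\le m-s+o(1).
\end{equation}

\begin{lem}[Forced service]
\label{lem:move}
Let $r$ and $r'$ agree except in coordinate $i$, where $r_i=a$ and $r_i'=b$. Then
\[
q_i(r)\ \ge\ \exp\Bigl(-\int_a^b\frac{dt}{c(t)}\Bigr)\,q_i(r')-o(1).
\]
\end{lem}

\begin{proof}
Fix an integer $T$ for which $h=(b-a)/T$ is less than $\min c$. Let $t_j=a+jh$. Let $p_j$ be the probability that group $i$ is served when it is at $g_i(t_j)$ and the other groups are as in $r$.

The agents of group $i$, located at $g_i(t_j)$, may all report $g_i(t_{j+1})$. By Lemma~\ref{lem:group} and \eqref{eq:cost},
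\[
(1-p_j)\,c(t_j)\le p_{j+1}h+(1-p_{j+1})\,c(t_j)+o(1).
\]
That is, $p_j\ge(1-h/c(t_j))\,p_{j+1}-o(1)$. Chaining these $T$ inequalities gives
\[
q_i(r)\ \ge\ q_i(r')\prod_{j=0}^{T-1}\Bigl(1-\frac{h}{c(t_j)}\Bigr)-o(1).
\]
This holds for every sufficiently large fixed $T$. The product tends to $\exp(-\int_a^b dt/c(t))$ as $T\to\infty$.
\end{proof}

\section{Lower Bounds for $k$-Facility Location on a Line}
\label{sec:line}

Let $k\ge3$ and $M=\lfloor(k-1)/2\rfloor$. Given $0<a<b$, we use one scout, the anchors $0,4b,8b,\dots,4(k-M-1)b$ with root $0$, and the tracks
\[
g_i(t)=4(i-1)b+t,\qquad i=1,\dots,M,\quad t\in[a,b].
\]
There are $k-M\ge M+1$ anchors, so each track lies in its own gap between consecutive anchors. Property (T1) holds with $c(t)=t$. A point at distance less than $t$ from $g_i(t)$ lies in the $i$-th gap. Group $i$ splits this gap into two open intervals, and each has an anchor as an endpoint. Both intervals are admissible balls, so (T2) holds.

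Opening the anchors, the scout's position and all but one of the groups shows that
\begin{equation}
\label{eq:lineopt}
\OPT(r)\le W\min_i r_i .
\end{equation}
The factor in Lemma~\ref{lem:move} is $a/b$.

\subsection{The Approximation Ratio}

\begin{thm}
\label{thm:line}
Let $k\ge3$, $M=\lfloor(k-1)/2\rfloor$ and $\delta\in(0,1/2)$. The MAC ratio of every strategyproof $k$-facility mechanism on the line satisfies
\[
\liminf_{n\to\infty}\rho_n\ \ge\ \frac{2M}{M+1}\ \ge\ 2-\frac4k .
\]
\end{thm}

\begin{proof}
Suppose that $\rho_n\le\rho<\infty$ for infinitely many $n$, and restrict attention to those $n$. Take $b=1$ and $a\in(0,1)$. Let $\mathbf 1$ be the configuration with all coordinates equal to $1$, and let $r^{i}$ be obtained from it by changing coordinate $i$ to $a$.

By \eqref{eq:approx} and \eqref{eq:lineopt}, $\sum_i(1-q_i(\mathbf 1))\le\rho+o(1)$. Lemma~\ref{lem:move} then gives
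\begin{equation}
\label{eq:lineavg}
\frac1M\sum_{i=1}^M q_i(r^i)\ \ge\ a\Bigl(1-\frac{\rho}{M}\Bigr)-o(1).
\end{equation}
In configuration $r^i$, the budget constraint \eqref{eq:budget} says that $\sum_{j\ne i}(1-q_j(r^i))\ge q_i(r^i)-o(1)$. So \eqref{eq:approx} and \eqref{eq:lineopt} give
\[
\rho a\ \ge\ a\,(1-q_i(r^i))+q_i(r^i)-o(1)\ =\ a+(1-a)\,q_i(r^i)-o(1).
\]
Average over $i$, apply \eqref{eq:lineavg}, and let $n\to\infty$. We get $\rho\ge1+(1-a)(1-\rho/M)$. Letting $a\to0$ gives $\rho\ge 2M/(M+1)$. The last inequality of the theorem holds because $M+1\ge k/2$.
\end{proof}

\subsection{Heavy Tails}

In the last proof, half of the cost comes from a rare and expensive event. Such events cannot be avoided by accepting a larger constant ratio.

\begin{thm}
\label{thm:tail}
Let $k\ge5$ and $\delta\in(0,1/2)$. Suppose that a strategyproof $k$-facility mechanism on the line has MAC ratio at most a constant $\rho\ge1$ for all $n$. For every $t\ge1$ and all large $n$, there is a profile $X$ with $\OPT(X)>0$ and a $\mac(0,\delta)$ prediction for it on which
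\[
\Pr\bigl[\cost(X,S)\ge t\cdot\OPT(X)\bigr]\ \ge\ \frac1{8\rho t}-o(1).
\]
\end{thm}

\begin{proof}
Take $a=1/(2t)$ and $b=2\rho$. Let $r=(a,1,\dots,1)$ and $r'=(b,1,\dots,1)$. Since $M\ge2$, we have $\OPT(r')\le W$. By \eqref{eq:approx}, $(1-q_1(r'))\cdot2\rho\le\rho+o(1)$, so $q_1(r')\ge1/2-o(1)$. Lemma~\ref{lem:move} gives
\[
q_1(r)\ \ge\ \frac{a}{2b}-o(1)\ =\ \frac1{8\rho t}-o(1).
\]
Let $X$ be the profile of $r$. It has $k+1$ occupied points, so $0<\OPT(X)\le aW$. By Lemmas~\ref{lem:anchors} and~\ref{lem:round}, with probability $1-o(1)$ some group is unserved, and every unserved group other than group $1$ is at distance at least $1/2$ from $S$. If this holds and group $1$ is served, the cost is at least $W/2=t\,aW\ge t\cdot\OPT(X)$.
\end{proof}

In particular, no strategyproof mechanism has a constant ratio in every realization. Nor can the second moment of $\cost/\OPT$ be bounded independently of $n$.

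\section{Lower Bounds for $k$-Facility Location on Trees and in $\R^d$}
\label{sec:star}

We now combine forced service with the empty center of Example~\ref{ex:star}.

\begin{thm}
\label{thm:tree}
Let $k\ge5$ and $\delta\in(0,1/2)$. The MAC ratio of every strategyproof $k$-facility mechanism on the spider $T_k$ satisfies
\[
\liminf_{n\to\infty}\rho_n\ \ge\ 4-\frac{20}{\sqrt{k-4}} .
\]
\end{thm}

\begin{thm}
\label{thm:euclid}
Let $d\ge3$, $k\ge2d+1$ and $\delta\in(0,1/2)$. The MAC ratio of every strategyproof $k$-facility mechanism in $\R^d$ satisfies
\[
\liminf_{n\to\infty}\rho_n\ \ge\ \frac{1+3\sqrt2}{2}-\frac{15}{\sqrt{d-2}} .
\]
\end{thm}

Let $N=\lfloor(k-1)/4\rfloor$ for the spider and $N=\lfloor(d-1)/2\rfloor$ for $\R^d$. We prove both theorems with the error term $10/\sqrt N$. This suffices, since $N\ge(k-4)/4$ in the first case and $N\ge(d-2)/2$ in the second. We may assume $N\ge12$, because otherwise the stated bounds are below $1$. Put
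\[
a=\frac1{\sqrt{22N}},\qquad b=1,\qquad m=2N,\qquad s=N-1 .
\]
In each space we build a track system in which $g_i(t)$ is at distance $t$ from a center $o$. One calculation then handles both.

\subsection{A Track System on the Spider}

The root is at radius $a$ on ray $0$. The other anchors are at radius $4$ on rays $1,\dots,k-2N-1$. Since $k-2N-1\ge2N$, these include rays $1,\dots,2N$. For $i=1,\dots,2N$, let $g_i(t)$ be the point at radius $t$ on ray $i$. Property (T1) holds with
\[
c(t)=t+a .
\]

To check (T2), fix a configuration $r$. A point at distance less than $t+a$ from $g_i(t)$ either has radius less than $a$, or lies on ray $i$ and has radius less than $2t+a\le3$. Consider two balls.
\begin{itemize}
\item The first has its center at radius $(r_i-a)/2$ on ray $i$, and has radius $(r_i+a)/2$. It consists of the points of ray $i$ with radius less than $r_i$ and the points of the other rays with radius less than $a$. The root is on its boundary.
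\item The second is the open segment of ray $i$ between radii $r_i$ and $4$. The anchor of ray $i$ is on its boundary.
\end{itemize}
Neither ball contains a point of $L$, so both are admissible. Together they cover all the points in question except $g_i(r_i)$.

\subsection{A Track System in $\R^d$}

Let $o$ be the origin, and let $e_0,\dots,e_{2N}$ be orthonormal vectors. The root is $ae_0$, and $g_i(t)=te_i$ for $i=1,\dots,2N$. There are $k-2N-1\ge d+1$ other anchors. We place them outside $B(o,3)$ so that their convex hull contains $B(o,3)$. They are at distance at least $2$ from every track, so (T1) holds with
\[
c(t)=\sqrt{t^2+a^2}.
\]

For (T2) we use the empty spheres of a Delaunay subdivision, obtained by the standard lifting argument. Fix a configuration, and let $z\notin G$ be at distance less than $c(t)$ from $g_i(t)$. Then $z\notin L$. Also $\|z\|<1+\sqrt2<3$, so $z$ is in the convex hull of $L$. Consider the following linear program over affine functions $f\colon\R^d\to\R$:
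\[
\text{maximize } f(z)\qquad\text{subject to } f(\ell)\le\|\ell\|^2\ \text{ for all }\ell\in L .
\]
It is feasible and bounded. Since $L$ affinely spans $\R^d$, it has an optimal vertex $f$, at which at least $d+1$ constraints are tight. By duality, $f(z)=\sum_\ell\lambda_\ell\|\ell\|^2$ for some convex combination $\sum_\ell\lambda_\ell\,\ell=z$. As $z\notin L$, strict convexity gives $f(z)>\|z\|^2$.

The set $\{w:\|w\|^2<f(w)\}$ is thus an open ball that contains $z$ and no point of $L$. Its boundary contains at least $d+1$ points of $L$. There are only $2N<d$ groups, so one of these points is an anchor. Hence the ball is admissible.

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorems~\ref{thm:tree} and~\ref{thm:euclid}]
Let $\pi=\exp(-\int_a^1dt/c(t))$ be the factor in Lemma~\ref{lem:move}. Then
\[
\pi=\frac{2a}{1+a}\quad\text{on the spider},\qquad
\pi=\frac{(1+\sqrt2)\,a}{1+\sqrt{1+a^2}}\quad\text{in }\R^d .
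\]
Put $(\kappa,\theta)=(2,2)$ on the spider and $(\kappa,\theta)=(\sqrt2,(1+\sqrt2)/2)$ in $\R^d$. In both cases
\[
c(a)=\kappa a,\qquad c(1)\ge1,\qquad \pi\ge\theta a(1-a),\qquad \kappa,\theta\le2 .
\]
Suppose that $\rho_n\le\rho$ for infinitely many $n$, and restrict attention to those $n$. We show that $\rho\ge\kappa+\theta-10/\sqrt N$. We may assume $\rho\le4$.

For $I\subseteq\{1,\dots,2N\}$, consider the configuration in which $r_i=1$ for $i\in I$ and $r_i=a$ otherwise. We write $q_i(I)$ and $\OPT(I)$ for its service probabilities and optimal cost. The groups in $I$ are \emph{far} and the others are \emph{close}. After the anchors and the scouts' positions are opened, $m-s=N+1$ facilities remain.

\emph{Far groups are almost always served.} Let $|I|=N+1$. Opening all far groups and connecting the close groups to the root gives $\OPT(I)\le\kappa a(N-1)W\le2aNW$. By \eqref{eq:approx},
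\begin{equation}
\label{eq:far}
\frac1{N+1}\sum_{i\in I}q_i(I)\ \ge\ 1-8a-o(1).
\end{equation}

\emph{Close groups are served often.} Now let $I$ be a uniformly random set of size $N$, and let $i$ be uniformly random outside $I$. Then $I\cup\{i\}$ is a uniformly random set of size $N+1$, and $i$ is uniformly distributed in it. By Lemma~\ref{lem:move} and \eqref{eq:far},
\[
\E_{I,i}\,q_i(I)\ \ge\ \pi\,\E_{I,i}\,q_i(I\cup\{i\})-o(1)\ \ge\ \theta a(1-9a)-o(1).
\]
So the expected number $Q=\E_I\sum_{i\notin I}q_i(I)$ of served close groups satisfies
\begin{equation}
\label{eq:close}
Q\ \ge\ \theta aN(1-9a)-o(1).
\end{equation}

\emph{The cost.} For $|I|=N$, opening the $N$ far groups and the center $o$ gives $\OPT(I)\le aNW$. Averaged over $I$, the mechanism leaves $N-Q$ close groups unserved. By \eqref{eq:budget} it serves at most $N+1-Q+o(1)$ far groups, so it leaves at least $Q-1-o(1)$ of them unserved. Averaging \eqref{eq:approx} over $I$ therefore gives
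\[
\rho\,aN\ \ge\ \kappa a(N-Q)+(Q-1)-o(1)\ =\ \kappa aN+(1-\kappa a)\,Q-1-o(1).
\]
Substitute \eqref{eq:close}, use $(1-2a)(1-9a)\ge1-11a$, divide by $aN$, and let $n\to\infty$. We obtain
\[
\rho\ \ge\ \kappa+\theta-22a-\frac1{aN}\ =\ \kappa+\theta-\frac{2\sqrt{22}}{\sqrt N}\ \ge\ \kappa+\theta-\frac{10}{\sqrt N}.
\]
Finally, $\kappa+\theta$ equals $4$ on the spider and $(1+3\sqrt2)/2$ in $\R^d$.
\end{proof}

\subsection{Perfect Predictions}

The empty-ball lemma needs only a very weak approximation guarantee. It therefore also limits mechanisms in the consistency--robustness framework \cite{ABGOT22,XL22}. Here the advice may take any form, for instance an optimal solution or the entire profile. The mechanism must be strategyproof for each fixed advice. Its \emph{consistency} is its approximation ratio when the advice is correct, and its \emph{robustness} is its ratio under arbitrary advice.

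\begin{thm}
\label{thm:consistency}
Let $k\ge4$. If a strategyproof $k$-facility mechanism on $T_k$ has robustness $o(\sqrt n)$, then its consistency is at least $2-\frac2{k-1}-o(1)$.
\end{thm}

\begin{proof}
Let the root be the only anchor, at radius $1$ on ray $0$. Put one group at radius $1$ on each of the other $k-1$ rays, and take $s=k-2$ scouts. For each $n$, fix advice that is correct for the profile of this configuration, say with $\delta=1/4$. By robustness, the resulting mechanisms satisfy the standing assumption of Section~\ref{sec:structure}. Opening the root, the scouts' positions and the center gives $\OPT\le(k-1)W$.

The ball $B(o,1)$ is admissible. Fix $\gamma\in(0,1/2)$. By Lemmas~\ref{lem:anchors} and~\ref{lem:ball}, with probability $1-o(1)$ every facility has radius at least $1-\gamma$, and the root and the scouts account for $k-1$ distinct facilities on ray $0$. In this event at least $k-2$ groups have no facility on their own ray, and each of their agents pays at least $2-\gamma$. The consistency is therefore at least $(2-\gamma)(k-2)/(k-1)-o(1)$, and $\gamma$ is arbitrary.
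\end{proof}

\section{Conclusion and Future Directions}
\label{sec:conclusion}

An agent who reports a distant location takes a facility away from everyone else, and the mechanism cannot know where she really lives. We showed that this stops accurate mechanisms from using unreported locations on our instances, and then forces them to spend facilities on groups that hardly need them. On trees each effect costs twice the optimum. MAC predictions prevent neither.

The main question left open is whether a ratio independent of both $n$ and $k$ can be achieved with exactly $k$ facilities. If so, are $2$ on the line and $4$ in general metric spaces the right values? A second question concerns small $k$. Our constructions spend facilities on anchors and scouts, and they give nothing new for two or three facilities. Finally, the empty-ball lemma needs the mechanism to have no more facilities than the optimum. It would be useful to know how much of the barrier remains when the mechanism has one extra facility.

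\begin{thebibliography}{99}

\bibitem{ABGOT22}
P.~Agrawal, E.~Balkanski, V.~Gkatzelis, T.~Ou, and X.~Tan.
Learning-augmented mechanism design: Leveraging predictions for facility location.
In \emph{Proc.\ EC}, 2022.

\bibitem{AMS26}
H.~Aziz, S.~Mackenzie, and M.~Suzuki.
Anchoring for truthfulness: The random-anchor volume mechanism for multi-facility location.
arXiv:2608.16550, 2026.

\bibitem{BGT24}
Z.~Barak, A.~Gupta, and I.~Talgam-Cohen.
MAC advice for facility location mechanism design.
arXiv:2403.12181, 2024.

\bibitem{CFLLW21}
H.~Chan, A.~Filos-Ratsikas, B.~Li, M.~Li, and C.~Wang.
Mechanism design for facility location problems: A survey.
In \emph{Proc.\ IJCAI}, 2021.

\bibitem{FT14}
D.~Fotakis and C.~Tzamos.
On the power of deterministic mechanisms for facility location games.
\emph{ACM Transactions on Economics and Computation}, 2(4), 2014.

\bibitem{FT16}
D.~Fotakis and C.~Tzamos.
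Strategyproof facility location for concave cost functions.
\emph{Algorithmica}, 76(1):143--167, 2016.

\bibitem{Jia26}
J.~Jia.
Product gap mechanisms for multi-facility location.
arXiv:2608.19633, 2026.

\bibitem{LSWZ10}
P.~Lu, X.~Sun, Y.~Wang, and Z.~A.~Zhu.
Asymptotically optimal strategy-proof mechanisms for two-facility games.
In \emph{Proc.\ EC}, 2010.

\bibitem{LWZ09}
P.~Lu, Y.~Wang, and Y.~Zhou.
Tighter bounds for facility games.
In \emph{Proc.\ WINE}, 2009.

\bibitem{MP26}
M.~Ma and B.~Peng.
Breaking the 4-approximation barrier in strategyproof two-facility location.
arXiv:2608.09061, 2026.

\bibitem{MP03}
R.~R.~Mettu and C.~G.~Plaxton.
The online median problem.
\emph{SIAM Journal on Computing}, 32(3):816--832, 2003.

\bibitem{PT13}
A.~D.~Procaccia and M.~Tennenholtz.
Approximate mechanism design without money.
\emph{ACM Transactions on Economics and Computation}, 1(4), 2013.

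\bibitem{XL22}
C.~Xu and P.~Lu.
Mechanism design with predictions.
In \emph{Proc.\ IJCAI}, 2022.

\end{thebibliography}

\end{document}
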